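\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}[1]{\mathbb{E}{\left[#1\right]}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\inner}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Gamma approximation of densities]{A short proof of the four
moment theorem for Gamma approximation of densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bourguin, Dang and Hu which
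bounds the difference between the density of a multiple Wiener
integral and a Gamma density, and the differences of their
derivatives, by moments up to order four. The key step is an exact
formula for the difference of the two densities, obtained by one
integration by parts on the real line. Derivatives are then handled by
a first order differential equation. The proof uses no contraction of
kernels and no negative moment of the random variable itself. It also
gives uniform estimates whenever the relevant derivative of the Gamma
density is continuous. We conclude with general Gaussian functionals
and with the second Wiener chaos.
\end{abstract}

\subjclass[2020]{60F05, 60H07}
\keywords{Convergence of densities; Gamma approximation; Malliavin
calculus; Stein's method; Wiener chaos.}
\maketitle

\section{Introduction}

For multiple Wiener integrals of a fixed order, convergence in law to
a normal or a Gamma distribution is decided by the first four moments
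\cite{NuP05,NP09b}. The Malliavin--Stein method of Nourdin and Peccati
\cite{NP09a} turns these criteria into bounds on probability
distances. Hu, Lu and Nualart \cite{HLN14} carried the method over to
densities, for a normal target and under negative moment conditions on
the norm of the Malliavin derivative. Herry, Malicet and Poly
\cite{HMP24} then showed that these conditions follow from normal
convergence, and the optimal rates were found in \cite{ENP25,CCL26}.

In the non-central regime, the four moment theorem for densities is
due to Bourguin, Dang and Hu \cite{BDH24}, who treat a Gamma target.
Dang and Hu \cite{DH25} extended it to Pearson targets and Markov
diffusion chaos. Both papers follow the scheme of \cite{HLN14}. The
$k$-th derivatives of the two densities are written as expectations,
and their difference is split into a term suited to Stein's method and
a remainder. In \cite{BDH24} this calls for an inductive description
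of the remainder, for three families of Stein equations indexed by
$k$, and for several expansions in contraction norms. The aim of this
paper is to prove the theorem without any of these steps.

To state the results, fix $\alpha>0$ and let
\[
 \gamma(x)=\frac{x^{\alpha-1}e^{-x}}{\Gamma(\alpha)}\quad (x>0),
 \qquad \gamma(x)=0\quad (x\le 0)
\]
be the Gamma density. For a multiple Wiener integral $F$ with
$\E{F^2}=\alpha$ and Malliavin derivative $DF$, we set
\[
 \Delta=\sqrt{\tfrac13\left(\E{F^4}-6\E{F^3}+6\alpha-3\alpha^2\right)},
 \qquad
 N_k=\E{\norm{DF}_\HH^{-8k-4}}^{1/2}.
\]
The quantity under the first square root is non-negative by Lemma
\ref{lem:four}. The first result concerns the densities themselves.

\begin{theorem}\label{thm:density}
Let $F$ be a multiple Wiener integral of order $q\ge2$ with
$\E{F^2}=\alpha$ and $N_0<\infty$. Then $F+\alpha$ has a continuous
density $p$, and for every $x\neq0$,
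\begin{equation}\label{eq:main}
 \abs{p(x)-\gamma(x)}\le
 \left(\frac{1+C_q\sqrt{\alpha}\,N_0}{\abs{x}}
 +\frac{\alpha}{x^2}\right)\Delta,
\end{equation}
where $C_q$ depends only on $q$. If moreover
$\E{(F+\alpha)^{-2}}<\infty$, then $p(0)=\gamma(0)=0$.
\end{theorem}

The second result concerns their derivatives.

\begin{theorem}\label{thm:derivatives}
Let $F$ be a multiple Wiener integral of order $q\ge2$ with
$\E{F^2}=\alpha$, and let $k\ge0$ be an integer with $N_k<\infty$.
Then $p\in C^k(\R)$, and for every $x\ne0$,
\begin{equation}\label{eq:pointwise}
 \abs{p^{(k)}(x)-\gamma^{(k)}(x)}\le
 C\left(\abs{x}^{-1}+\abs{x}^{-k-2}\right)N_k\,\Delta.
\end{equation}
If moreover $\alpha>k+1$ and $N_{k+1}<\infty$, then
\begin{equation}\label{eq:uniform}
 \sup_{x\in\R}\abs{p^{(k)}(x)-\gamma^{(k)}(x)}\le C\,N_{k+1}\,\Delta.
\end{equation}
The constant $C$ depends only on $q$, $\alpha$ and $k$.
\end{theorem}

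These statements contain Theorems 1.1 and 1.2 of \cite{BDH24},
including the point $x=0$ and the stated form of the prefactors. We
check this in Remarks \ref{rem:compare0} and \ref{rem:comparek}. They
also go slightly further. The estimates involve no negative moment of
$F+\alpha$, and \eqref{eq:uniform} is uniform in $x$ (compare
\cite[Remark 5.5]{BDH24}). The parity of $q$ plays no role in the
proof, although $\Delta$ can be small only for even $q$. For
functionals with a possibly infinite chaos expansion, the same method
gives Theorem \ref{thm:general}. It recovers
\cite[Theorem 6.2]{BDH24}, up to one H\"older exponent discussed in
Remark \ref{rem:general}.

We now describe the method. Write $X=F+\alpha$ and consider the
function
\[
 \rho(x)=\E{F\one_{\{X>x\}}}-xp(x),
\]
which vanishes identically when $p=\gamma$. Integrating against the
Green function $f_x$ of the Gamma Stein operator gives
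\begin{equation}\label{eq:identity}
 p(x)-\gamma(x)=-\frac{\rho(x)}{x}-\int_\R f_x'(y)\rho(y)\,dy,
 \qquad x\neq0,
\end{equation}
where $f_x'$ is bounded. On the other hand, $\rho$ is the density of
the law of $X$ weighted by $\theta=\frac1q\norm{DF}_\HH^2-X$. Since
$\theta$ lies in a finite sum of Wiener chaoses, $\rho$ and its
derivatives are controlled by $\E{\theta^2}^{1/2}$, which is at most
$\Delta$. This proves Theorem \ref{thm:density}. Differentiating the
definition of $\rho$ expresses each derivative of $p-\gamma$ through
lower ones, and this proves Theorem \ref{thm:derivatives}.

Several of the ideas come from earlier work. Formula
\eqref{eq:identity} amounts to Stein's method with a Dirac mass as
test function. Point masses are used in this way in
\cite{LS13,BRR19}. The closest reference is Ebina, Nourdin and Peccati
\cite{ENP25}, who treat the normal target on Wiener chaos by solving
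Stein's equation in the space of tempered distributions, and who
mention non-normal targets as a direction for future work. Here
\eqref{eq:identity} is proved by one-variable calculus, and no
derivative of a Dirac mass is needed. The Gamma Stein equation on the
whole line is studied in \cite{DP18}. Identity \eqref{eq:rho} is a
form of the formula of Nourdin and Viens \cite{NV09}. The recursion in
Proposition \ref{prop:weighted} is the one in
\cite[Proposition 2.1]{HMP23} and \cite[Theorem 2.6]{DH25}, started
from a weight; weighted densities are also used in \cite{CCL26}. Lemma
\ref{lem:four} and its proof are due to Azmoodeh, Campese and Poly
\cite{ACP14}. We prove everything that we use, apart from the textbook
facts of Section \ref{sec:prelim}.

The paper is arranged as follows. Section \ref{sec:prelim} recalls
those facts. Section \ref{sec:density} represents and bounds $\rho$,
and Section \ref{sec:stein} establishes \eqref{eq:identity}. The two
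main theorems are proved in Section \ref{sec:chaos}. Sections
\ref{sec:general} and \ref{sec:second}, which are not needed for them,
deal with general functionals and with the second Wiener chaos.

\section{Preliminaries}\label{sec:prelim}

We work with an isonormal Gaussian process over a real separable
Hilbert space $\HH$, whose inner product is written
$\inner{\cdot,\cdot}$. The Ornstein--Uhlenbeck generator $L$ acts on
the $j$-th Wiener chaos as multiplication by $-j$, its pseudo-inverse
is $L^{-1}$, and $\mathbb{D}^{k,s}$ are the usual Sobolev spaces. We
write $\norm{\cdot}_s$ for the $L^s(\Omega)$ norm of a real or Hilbert
space valued random variable, and $C^1_b$ for the bounded $C^1$
functions on $\R$ with bounded derivative. Besides the product and
chain rules for $D$, we use the following facts from
\cite[Chapter 1]{Nua06} and \cite[Chapter 2]{NP12}.

\smallskip
\emph{Finite sums of chaoses.} Let $\mathcal{P}_m$ be the sum of the
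Wiener chaoses of order at most $m$. If $G\in\mathcal{P}_m$ and
$H\in\mathcal{P}_n$, then $GH$ and $\inner{DG,DH}$ belong to
$\mathcal{P}_{m+n}$, and $L(G^2)=2GLG+2\norm{DG}_\HH^2$. By
hypercontractivity and Meyer's inequalities,
\begin{equation}\label{eq:hyper}
 \norm{G}_s+\norm{DG}_s+\norm{D^2G}_s\le C(m,s)\norm{G}_2,
 \qquad G\in\mathcal{P}_m,\quad 1\le s<\infty.
\end{equation}

\emph{Integration by parts.} For $F,G\in\mathbb{D}^{1,2}$ with
$\E{F}=0$,
\begin{equation}\label{eq:ibp}
 \E{FG}=\E{\inner{DG,-DL^{-1}F}}.
\end{equation}

Throughout the paper, $F\in\mathbb{D}^{1,2}$ is centered with variance
$\alpha$, and
\[
 X=F+\alpha,\qquad w=\norm{DF}_\HH^2,\qquad
 \tau=\inner{DF,-DL^{-1}F},\qquad \theta=\tau-X.
\]
By \eqref{eq:ibp} and the chain rule,
\begin{equation}\label{eq:kernel}
 \E{F\varphi(X)}=\E{\tau\varphi'(X)}
\end{equation}
for $\varphi\in C^1_b$. The same holds for Lipschitz $\varphi$ if $X$
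has a density, and for polynomial $\varphi$ if $F\in\mathcal{P}_m$.

If $F$ lies in the $q$-th chaos, then $-DL^{-1}F=DF/q$, so that
$\tau=w/q$ and $\theta\in\mathcal{P}_{2q}$. In this case
$N_k=\norm{w^{-2k-1}}_2$ and $\E{w}=q\alpha$, and Jensen's inequality
gives
\begin{equation}\label{eq:monotone}
 1+N_j\le C\,N_k,\qquad 0\le j\le k.
\end{equation}
Here and below, $C$ depends only on $q,\alpha,k$ and may change from
line to line.

\section{Density representation formulas}\label{sec:density}

\subsection{Weighted densities}

For an integrable random variable $V$, let $\mu_V$ be the signed
measure $\mu_V(B)=\E{V\one_{\{X\in B\}}}$ on $\R$. We start with a
classical observation.

\begin{lemma}\label{lem:fubini}
Let $U,V$ be integrable, with $\E{\varphi'(X)V}=\E{\varphi(X)U}$ for
all $\varphi\in C^1_b$. Then $\E{U}=0$, and
$x\mapsto\E{U\one_{\{X>x\}}}$ is a density of $\mu_V$.
\end{lemma}

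\begin{proof}
For the first claim take $\varphi=1$. For the second, take
$\varphi(y)=\int_{-\infty}^y\psi$ with $\psi$ continuous and compactly
supported. Fubini's theorem gives
$\E{\psi(X)V}=\int_\R\psi(x)\E{U\one_{\{X>x\}}}dx$.
\end{proof}

Suppose that $X$ has a continuous density $p$. By \eqref{eq:kernel}
and Lemma \ref{lem:fubini}, $\mu_\tau$ has the density
$\E{F\one_{\{X>x\}}}$, while $\mu_X$ has the density $xp(x)$. Hence
\begin{equation}\label{eq:rho}
 \rho(x)=\E{F\one_{\{X>x\}}}-xp(x)
 \quad\text{is the continuous density of }\mu_\theta .
\end{equation}
In particular,
\begin{equation}\label{eq:L1}
 \int_\R\abs{\rho(y)}dy\le\norm{\theta}_2 .
\end{equation}

\subsection{The case of multiple Wiener integrals}

The next result is the only place where negative moments are used in
the proof of the main theorems.

\begin{proposition}\label{prop:weighted}
Let $F$ be in the $q$-th Wiener chaos, with $N_k<\infty$. Then $X$ has
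a density $p$. The functions $p$ and $\rho$ are of class $C^k$, their
derivatives of order $0,\dots,k$ vanish at $\pm\infty$, and
\begin{equation}\label{eq:sup}
 \sup_{x\in\R}\abs{\rho^{(j)}(x)}\le C\,N_j\norm{\theta}_2,
 \qquad 0\le j\le k.
\end{equation}
For $j=0$ one can take $C=C_q\sqrt\alpha$.
\end{proposition}

\begin{proof}
Let $G_0$ be either $1$ or $\theta$, and define
\[
 G_{j+1}=w\big(qFG_j-\inner{DG_j,DF}\big)+(2j+1)G_j\inner{Dw,DF},
 \qquad U_j=\frac{G_j}{w^{2j}} .
\]
Each $G_j$ lies in some $\mathcal{P}_m$, with $m$ depending only on
$q$ and $j$. Since
$\abs{\inner{Dw,DF}}\le 2w\norm{D^2F}_{\HH^{\otimes2}}$, we have
$\abs{G_{j+1}}\le wR_j$, where
\[
 R_j=q\abs{FG_j}+\norm{DG_j}_\HH\norm{DF}_\HH
 +(4j+2)\abs{G_j}\norm{D^2F}_{\HH^{\otimes2}} .
\]
H\"older's inequality and \eqref{eq:hyper} give
$\norm{R_j}_4\le C(q,j)\sqrt\alpha\norm{G_j}_2$, and thus
$\norm{G_{j+1}}_2\le C\norm{G_j}_2$. Therefore, for $0\le j\le k$,
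\begin{equation}\label{eq:U}
 \norm{U_{j+1}}_1\le\E{w^{-2j-1}R_j}\le N_j\norm{R_j}_2
 \le C\,N_j\norm{G_0}_2,
\end{equation}
with $C=C_q\sqrt\alpha$ when $j=0$.

For $\varphi\in C^1_b$ and $\varepsilon>0$, we apply \eqref{eq:ibp} to
$G=\varphi(X)G_j(w+\varepsilon)^{-2j-1}$ and obtain
\[
 \E{\frac{\varphi'(X)\,wG_j}{(w+\varepsilon)^{2j+1}}}
 =\E{\varphi(X)\left(
 \frac{qFG_j-\inner{DG_j,DF}}{(w+\varepsilon)^{2j+1}}
 +\frac{(2j+1)G_j\inner{Dw,DF}}{(w+\varepsilon)^{2j+2}}\right)} .
\]
The two integrands are dominated by multiples of $\abs{U_j}$ and
$w^{-2j-1}R_j$. Letting $\varepsilon\to0$ yields
$\E{\varphi'(X)U_j}=\E{\varphi(X)U_{j+1}}$. By Lemma \ref{lem:fubini},
\[
 g_j(x)=\E{U_{j+1}\one_{\{X>x\}}}
\]
is a density of $\mu_{U_j}$, and it vanishes at $\pm\infty$.

The case $G_0=1$, $j=0$ shows that $X$ has a density. So $X$ has no
atoms and every $g_j$ is continuous. For $1\le j\le k$ we have
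$g_{j-1}(x)=\mu_{U_j}((x,\infty))=\int_x^\infty g_j$, whence
$g_0^{(j)}=(-1)^jg_j$. Finally, $g_0=p$ when $G_0=1$, and $g_0=\rho$
when $G_0=\theta$, by \eqref{eq:rho}. Thus \eqref{eq:sup} follows from
\eqref{eq:U}.
\end{proof}

\section{Stein's method}\label{sec:stein}

We first write down the Green function of the Gamma Stein operator.

\begin{lemma}\label{lem:green}
For every $x\neq0$ there is a bounded function $f=f_x$, of class $C^1$
on $\R\setminus\{x\}$, such that $f(x+)-f(x-)=1/x$ and, for $y\neq x$,
\[
 yf'(y)+(\alpha-y)f(y)=-\gamma(x),\qquad
 \abs{f'(y)}\le\frac1{\abs{x}}+\frac{\alpha}{x^2}.
\]
\end{lemma}

\begin{proof}
If $x<0$, take $f(y)=\abs{x}^{-1}(x/y)^\alpha e^{y-x}$ for $y<x$ and
$f(y)=0$ for $y>x$. Then $0\le f\le1/\abs{x}$ and
$f'(y)=(1-\alpha/y)f(y)$ for $y<x$, which gives all the claims.

If $x>0$, put $K(s,y)=s^{\alpha-1}e^{(1-s)y}$ and take
\[
 f(y)=-\gamma(x)\int_0^1K(s,y)\,ds\quad(y<x),\qquad
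 f(y)=\gamma(x)\int_1^\infty K(s,y)\,ds\quad(y>x).
\]
The differential equation follows by integrating
$(y\partial_y+\alpha-y)K=\partial_s\big(s^\alpha e^{(1-s)y}\big)$ in
$s$. The jump equals $\gamma(x)\int_0^\infty K(s,x)\,ds=1/x$. In both
integrals we have $K(s,y)\le K(s,x)$. Hence $\abs{f}\le1/x$ and
\[
 \abs{f'(y)}\le\gamma(x)\int_0^\infty(1+s)K(s,x)\,ds
 =\frac1x+\frac\alpha{x^2}. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:stein}
Suppose that $X$ has a continuous density $p$. Then
\eqref{eq:identity} holds for every $x\neq0$, and consequently
\begin{equation}\label{eq:stein}
 \abs{p(x)-\gamma(x)}\le\frac{\abs{\rho(x)}}{\abs{x}}
 +\left(\frac1{\abs{x}}+\frac\alpha{x^2}\right)\norm{\theta}_2 .
\end{equation}
\end{proposition}

\begin{proof}
The function $m(y)=\E{F\one_{\{X>y\}}}$ vanishes at $\pm\infty$ and
satisfies
\begin{equation}\label{eq:m}
 m(y)=yp(y)+\rho(y),\qquad m'(y)=(\alpha-y)p(y).
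\end{equation}
With $f=f_x$ from Lemma \ref{lem:green}, we get on $\R\setminus\{x\}$
\[
 (mf)'=\big(yf'+(\alpha-y)f\big)p+f'\rho=-\gamma(x)p+f'\rho .
\]
We integrate over $(-\infty,x)$ and $(x,\infty)$. The left hand side
gives $-m(x)/x=-p(x)-\rho(x)/x$, and the right hand side gives
$-\gamma(x)+\int f'\rho$. This is \eqref{eq:identity}. The bound on
$f'$ and \eqref{eq:L1} then give \eqref{eq:stein}.
\end{proof}

\section{Random variables in a fixed Wiener chaos}\label{sec:chaos}

In this section, $F$ is a multiple Wiener integral of order $q\ge2$.

\subsection{Estimates for densities}

It remains to bound $\theta$ by moments. We recall the argument of
\cite{ACP14}.

\begin{lemma}\label{lem:four}
We have $\E{\theta^2}\le
\frac13\left(\E{F^4}-6\E{F^3}+6\alpha-3\alpha^2\right)=\Delta^2$.
\end{lemma}

\begin{proof}
Let $H=F^2-2F-\alpha\in\mathcal{P}_{2q}$. From $L(F^2)=-2qF^2+2w$ we
get $\theta=(I+\frac{1}{2q}L)H$. On $\mathcal{P}_{2q}$ the symmetric
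operator $I+\frac1{2q}L$ has its eigenvalues in $[0,1]$, so
$\E{\theta^2}\le\E{\theta H}$. By \eqref{eq:kernel},
\[
 \E{\tau H}=\E{F\left(\tfrac13F^3-F^2-\alpha F\right)}
 =\tfrac13\E{F^4}-\E{F^3}-\alpha^2 .
\]
Subtracting $\E{XH}=\E{F^3}-2\alpha$ gives $\E{\theta H}=\Delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
By Proposition \ref{prop:weighted}, $p$ is continuous and
$\abs{\rho(x)}\le C_q\sqrt\alpha\,N_0\norm{\theta}_2$. Inserting this
and Lemma \ref{lem:four} in \eqref{eq:stein} gives \eqref{eq:main}. If
$\int x^{-2}p(x)\,dx<\infty$, the continuity of $p$ forces $p(0)=0$.
\end{proof}

\begin{remark}\label{rem:compare0}
Theorem 1.1 of \cite{BDH24} states that
$\abs{p(x)-\gamma(x)}\le P_0(x)\,q\Delta$ for even $q$ and $x\ne0$,
and also for $x=0$ if $\alpha>1$. Its prefactor is
\begin{align*}
 P_0(x)={}&d_1(x)\sum_{i=1}^{\lceil\alpha\rceil-1}
 \E{X^{2(\alpha-i)}}^{1/2}+d_2(x)\E{X^{-2}}^{1/2}+d_3(x)\\
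 &+\E{w^{-2}}^{1/2}+\abs{\alpha-1}\E{w^{-2}X^{-2}}^{1/2}
 +C_1\E{w^{-3}}^{1/2},
\end{align*}
for some positive finite $d_i(x)$ and some constant $C_1$, the moments
being finite. To recover it, put $B=\E{w^{-3}}^{1/2}$. Then
$N_0\le B^{2/3}$, and Young's inequality gives
\[
 \frac{C_q\sqrt\alpha\,N_0}{\abs{x}}\le
 \frac{\alpha^{3/2}}{\abs{x}^3}+C_q^{3/2}B .
\]
So \eqref{eq:main} implies the estimate with
$d_3(x)=\abs{x}^{-1}+\alpha x^{-2}+\alpha^{3/2}\abs{x}^{-3}$,
$C_1=C_q^{3/2}$ and arbitrary positive $d_1,d_2$. At $x=0$ the left
hand side is zero, because $\E{X^{-2}}$ is finite.
\end{remark}

\subsection{Estimates for derivatives of densities}

No further Stein equation has to be solved.

\begin{proof}[Proof of Theorem \ref{thm:derivatives}]
The regularity of $p$ is part of Proposition \ref{prop:weighted}. Let
$u=p-\gamma$. When $N_1<\infty$, \eqref{eq:m} gives
$(xp)'=(\alpha-x)p-\rho'$, while $(x\gamma)'=(\alpha-x)\gamma$ for
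$x\neq0$. We subtract and differentiate $j$ times. Whenever
$N_{j+1}<\infty$, this gives, for $x\neq0$,
\begin{equation}\label{eq:ode}
 xu^{(j+1)}(x)=(\alpha-1-j-x)\,u^{(j)}(x)-j\,u^{(j-1)}(x)
 -\rho^{(j+1)}(x),
\end{equation}
where the middle term is absent for $j=0$. By \eqref{eq:sup} and Lemma
\ref{lem:four}, we have $\abs{\rho^{(j+1)}}\le CN_{j+1}\Delta$.

We prove \eqref{eq:pointwise} by induction on the order of the
derivative, using \eqref{eq:monotone} to compare the $N_j$. Order zero
is \eqref{eq:main}. If the estimate holds up to order $j<k$, then
dividing \eqref{eq:ode} by $x$ gives
\[
 \abs{u^{(j+1)}(x)}\le CN_{j+1}\Delta\sum_{i=1}^{j+3}\abs{x}^{-i}
 \le C\left(\abs{x}^{-1}+\abs{x}^{-j-3}\right)N_{j+1}\Delta,
\]
which is the estimate of order $j+1$.

Now suppose that $\eta=(\alpha-k-1)/2$ is positive and that
$N_{k+1}<\infty$. We show by induction on $j\le k$ that
$\sup\abs{u^{(j)}}\le CN_{k+1}\Delta$. The function $u^{(j)}$ is
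continuous on $\R$ and vanishes at $\pm\infty$, so $\abs{u^{(j)}}$
attains its maximum at some point $x_0$. If $\abs{x_0}>\eta$, we
conclude by \eqref{eq:pointwise}. So assume $\abs{x_0}\le\eta$. The
left hand side of \eqref{eq:ode} tends to $0$ as $x\to x_0$. Indeed,
if $x_0\neq0$ then $u^{(j+1)}(x_0)=0$, and if $x_0=0$ we use that
$p^{(j+1)}$ is bounded and
$x\gamma^{(j+1)}(x)=O(\abs{x}^{\alpha-1-j})$. Since
$\alpha-1-j-x_0\ge\eta$, we obtain
\[
 \eta\abs{u^{(j)}(x_0)}\le j\abs{u^{(j-1)}(x_0)}
 +\abs{\rho^{(j+1)}(x_0)}\le CN_{k+1}\Delta .
\]
This proves \eqref{eq:uniform}.
\end{proof}

\begin{remark}\label{rem:comparek}
Theorem 1.2 of \cite{BDH24} assumes that $q$ is even and that $1/w$
has moments of all orders. It states that
$\abs{p^{(k)}(x)-\gamma^{(k)}(x)}\le P_k(x)\,q\Delta$ for $x\neq0$,
and also for $x=0$ if $\alpha>k+1$. There $P_k(x)$ depends on $x$, on
$\E{w^{-6i}}$ for $1\le i\le2k+2$, and on positive and negative
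moments of $X$. Since $N_k^2$ and $N_{k+1}^2$ are at most
$1+\E{w^{-6(2k+2)}}$, this follows from \eqref{eq:pointwise} for
$x\ne0$ and from \eqref{eq:uniform} for $x=0$.
\end{remark}

\section{General Gaussian functionals}\label{sec:general}

Proposition \ref{prop:stein} does not require $F$ to lie in a single
chaos. In general, only the bound on $\rho(x)$ has to be replaced. We
write $v=-DL^{-1}F$.

\begin{theorem}\label{thm:general}
Let $F\in\mathbb{D}^{2,s}$, $s\ge4$, be centered with variance
$\alpha$, and assume that $1/\tau\in L^t(\Omega)$ with $t>2$ and
$2/t+3/s\le1$. Then $X$ has a continuous density $p$. For $x\ne0$ and
$A=\{X/x>1\}$,
\begin{align*}
 \abs{p(x)-\gamma(x)}\le{}&
 \left(\frac1{\abs{x}}+\frac{\alpha+1}{x^2}+\norm{\frac1\tau}_2
 +\abs{\alpha-1}\norm{\frac{\one_A}{\tau X}}_2\right)\norm{D\theta}_2\\
 &+\E{\frac{\norm{v}_\HH\norm{D\theta}_\HH}{\tau^2}} .
\end{align*}
If moreover $\E{X^{-2}}<\infty$, then $p(0)=\gamma(0)=0$.
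\end{theorem}

\begin{proof}
The operator $L^{-1}$ is bounded on $\mathbb{D}^{2,s}$
\cite[Chapter 1]{Nua06}, so $v\in L^s$ and
$\tau\in\mathbb{D}^{1,s/2}$. We apply \eqref{eq:ibp} to
$G=\varphi(X)\tau/(\tau^2+\varepsilon)$ with $\varphi\in C_b^1$, and
let $\varepsilon\to0$. The terms are dominated by multiples of $1$,
$\abs{F/\tau}$ and $\norm{v}_\HH\norm{D\tau}_\HH/\tau^2$, which are
integrable by H\"older's inequality. We find
$\E{\varphi'(X)}=\E{\varphi(X)U}$ with
\[
 U=\frac F\tau+\frac{\inner{D\tau,v}}{\tau^2}
 =\frac{F+1}\tau+\frac{\inner{D\theta,v}}{\tau^2}.
\]
By Lemma \ref{lem:fubini}, $X$ has the continuous density
$p(x)=\E{U\one_{\{X>x\}}}$, as in \cite[Proposition 3.3]{HLN14}. The
claim at $x=0$ follows as before.

Let $x\neq0$. Since $F$ and $U$ are centered,
$\rho(x)/x=\pm\E{\one_A(F/x-U)}$. Identity \eqref{eq:kernel} for the
Lipschitz function $\varphi(y)=(1/x-1/y)\one_{\{y/x>1\}}$ gives
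\[
 \E{\one_A\frac Fx}=\E{\one_A\left(\frac FX+\frac\tau{X^2}\right)}
 =\E{\one_A\left(\frac{F+1}X+\frac\theta{X^2}\right)} .
\]
Therefore
\[
 \frac{\rho(x)}x=\pm\E{\one_A\left(\frac\theta{X^2}
 +\Big(1+\frac{1-\alpha}X\Big)\frac\theta\tau
 -\frac{\inner{D\theta,v}}{\tau^2}\right)} .
\]
We insert this in \eqref{eq:stein} and use the Cauchy--Schwarz
inequality, noting that $\abs{X}>\abs{x}$ on $A$. As $\E{\theta}=0$,
the Poincar\'e inequality gives $\norm{\theta}_2\le\norm{D\theta}_2$,
and the estimate follows.
\end{proof}

\begin{remark}\label{rem:general}
The last term in Theorem \ref{thm:general} is at most
$\E{\tau^{-6}}^{1/3}\norm{v}_3\norm{D\theta}_3$. For $s\ge6$ this
yields \cite[Theorem 6.2]{BDH24}, which is stated in terms of
$\norm{D\theta}_{s/2}$. The proof given there also ends with
$\norm{D\theta}_3$, and this norm is not dominated by
$\norm{D\theta}_{s/2}$ when $4\le s<6$. In that range we do not claim
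the estimate exactly as printed there. We obtain it either with
$\norm{D\theta}_3$ in the last term, or with the last term replaced by
$\norm{1/\tau}_t^2\norm{v}_s\norm{D\theta}_{s/2}$.
\end{remark}

\section{Application to the second Wiener chaos}\label{sec:second}

An element of the second Wiener chaos can be written as
$F=\sum_{i\ge1}\lambda_i(Z_i^2-1)$, with independent standard normal
$Z_i$ and $\abs{\lambda_1}\ge\abs{\lambda_2}\ge\cdots$; see
\cite[Proposition 2.7.13]{NP12}. Its variance is
$\alpha=2\sum_i\lambda_i^2$. In \cite[Section 7]{BDH24} the
$\lambda_i$ are assumed positive with $\sum_i\lambda_i\le\alpha$, in
order to control negative moments of $F+\alpha$. These conditions can
now be dropped.

\begin{corollary}
Let $k\ge0$ and suppose that $\lambda_{8k+5}\neq0$. Then, for every
$x\neq0$,
\[
 \abs{p^{(k)}(x)-\gamma^{(k)}(x)}\le
 C\left(\abs{x}^{-1}+\abs{x}^{-k-2}\right)
 \abs{\lambda_{8k+5}}^{-4k-2}\,\Delta .
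\]
\end{corollary}

\begin{proof}
Put $n=8k+5$. Then
$w=4\sum_i\lambda_i^2Z_i^2\ge4\lambda_n^2(Z_1^2+\dots+Z_n^2)$. A
chi-square variable with $n$ degrees of freedom has a finite moment of
order $-(4k+2)$, because $4k+2<n/2$. Hence
$N_k\le C\abs{\lambda_n}^{-4k-2}$, and \eqref{eq:pointwise} applies.
\end{proof}

\end{document}
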